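# The Batchelor–Howells–Townsend law for rough velocity fields of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Batchelor–Howells–Townsend (BHT) law for a passive scalar stirred by a random incompressible velocity with independent Fourier modes and energy spectrum $k^{-1-2H}$. It holds in every dimension $d\ge2$, at every Péclet number, for frozen and time-dependent fields, and in the optimal range $H>-1$. This includes the $k^{-17/3}$ law for the three-dimensional Kolmogorov spectrum. We obtain the exact constant, almost surely on shells and in mean square for individual modes. For frozen fields with $H>0$ we also determine the crossover at wavenumbers comparable to the Péclet number.

## 1. Previous results and what is new

Consider
$$\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+g\qquad\text{on }\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d.\tag{1}$$
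The random incompressible field $u$ has amplitude (Péclet number) $U$ and energy spectrum $E(k)\propto U^2k^{-1-2H}$. Kolmogorov's spectrum is $H=1/3$. For $d=3$, Batchelor, Howells and Townsend [1] predicted the scalar spectrum $\frac13\langle|\nabla\theta|^2\rangle k^{-4}E(k)$ at large $k$. This was observed numerically for frozen Gaussian fields in [5].

The best rigorous results known to me are due to Jolly and Wirosoetisno.

* In [2] they treat $d=2$ and small $U$.
* In [3] they treat $d=3$, small $U$ and $H>1/2$. The law is proved for the first Picard iterate. For frozen fields, the rest of the solution is bounded by the same power of the wavenumber with a small prefactor. For time-dependent fields, only the spectrum of the first iterate is computed.
* In [4] they allow any $U$, for $d=2$, frozen fields, band-limited $g$ and $H>1$ (or $H=1$ with an ultraviolet cutoff). The wavenumber must be $\gtrsim\|u\|_\infty^2$, and the remainder bound again has the same power as the main term.

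Two problems are singled out in [4]. One is the three-dimensional Kolmogorov spectrum. The other is the gap between their threshold $U^2$ and the classical prediction, which is $U^{1/2}$ for $H=1$. White-in-time velocities [6] and the convective ranges [7, 8, 9] are different problems.

This paper proves the following.

1. **Optimal range.** The law holds for all $d\ge2$, all $U$ and all $H>-1$, including time-dependent fields. It cannot hold for $H\le-1$.
2. **Exact asymptotics.** It holds for the solution itself, with a remainder of lower order, both almost surely on shells and mode by mode in mean square.
3. **Onset.** For $H>0$ the shell law holds uniformly for wavenumbers $\kappa\ge U^{1+\varepsilon}$, and for frozen fields whenever $\kappa/U\to\infty$. For the two-dimensional random-phase model it almost surely fails at $\kappa\asymp U$. The threshold for that model is therefore exactly of order $U$.

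The approximation used below is that of [1], written as a paracontrolled ansatz in the spirit of [10]. The tail iteration, and the use of a truncated problem to gain independence, are adapted from [4]. Section 6 uses a commutator estimate like that of [11]. The crossover is a sweeping effect, familiar for synthetic fields [12].

## 2. Statements

The torus has normalized measure, and $\|\cdot\|$ is the norm of $L^2(\mathbb T^d)$. We write $P_S$, $P_{<\rho}$, $P_{\ge\rho}$ for sharp Fourier projections. Put $S_\rho=\{k:\rho\le|k|<2\rho\}$ and $P_\rho=P_{S_\rho}$. Fix
$$d\ge2,\qquad H>-1,\qquad \beta=-H-d/2,\qquad h=\min(1,1+H).$$

**Velocity.** Let $u=Uv$, where $v=\sum_{k\ne0}|k|^\beta X_k(t)e^{ik\cdot x}$. The $X_k$ are jointly measurable, centred, strictly stationary $\mathbb C^d$-valued processes with
$$k\cdot X_k=0,\qquad X_{-k}=\overline{X_k},\qquad \sup_k\mathbb E|X_k(0)|^p<\infty\quad(p<\infty).$$
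Processes belonging to different pairs $\pm k$ are independent. The field is *frozen* if it does not depend on $t$. We take $U\ge1$, since a smaller amplitude can be absorbed in $X_k$. For $H\le0$, the product $u\cdot\nabla\theta$ is defined in Section 3.

**Source.** The function $g\neq0$ is real, time-independent and of mean zero. It is deterministic, or random and independent of $v$. For some deterministic $C,\sigma>0$,
$$\|g\|\le C,\qquad |g_k|\le C|k|^{\beta-\sigma}.$$

These hypotheses include the frozen model and all the sources of [3]. In the time-dependent case [3] prescribes only the covariances of the modes, whereas we assume independence and strict stationarity.

Let $\theta$ be the stationary solution of (1), given by Lemma 7. It attracts solutions of the initial value problem exponentially. All statements refer to a fixed time. Define
$$Z_k(t)=\int_0^\infty e^{-|k|^2s}u_k(t-s)\,ds,\qquad Q_k=\mathbb E\,Z_kZ_k^*.$$
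In statements about shells, $\kappa$ is a positive integer.

**Theorem 1 (shells, uniformly in $U$).** For each $\varepsilon\in(0,h)$ there is $c>0$ such that, for all $p\in[1,\infty)$ and $1\le U\le\kappa^{h-\varepsilon}$,
$$\Big\|\,\|P_\kappa\theta\|^2-\sum_{k\in S_\kappa}\int\nabla\theta^TQ_k\nabla\theta\,dx\,\Big\|_{L^p(\Omega)}\le C_p\,\kappa^{-c}\,U^2\kappa^{-4-2H}\,\big\|\,\|\nabla\theta\|^2\big\|_{L^p(\Omega)}.$$
The constant $C_p$ is independent of $U$ and $\kappa$.

**Theorem 2 (individual modes).** For each fixed $U$ there are $\eta\in(0,1)$ and $c>0$ such that, as $|k|\to\infty$,
$$\mathbb E|\theta_k|^2=\sum_{|j|<|k|^\eta}(j^TQ_{k-j}\,j)\,\mathbb E|\theta_j|^2+O(|k|^{2\beta-4-c}).$$

**Theorem 3 (crossover).** Let $v$ be frozen, let $H>0$, and put $R_k=\mathbb E\,u_ku_k^*$. Almost surely, for every $\Lambda<\infty$, as $\kappa\to\infty$ and uniformly in $1\le U\le\Lambda\kappa$,
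$$\|P_\kappa\theta\|^2=\sum_{k\in S_\kappa}\int\frac{\nabla\theta^TR_k\nabla\theta}{|k|^4+(k\cdot u(x))^2}\,dx+o\big(U^2\kappa^{-4-2H}\|\nabla\theta\|^2\big).$$

Call the model *standard* if, as in the isotropic model of [3],
$$\mathbb E\,X_k(t)X_k(s)^*=a_0^2\,\Phi(\chi_k|t-s|)\,\Pi_k,\qquad \Pi_k=I-kk^T/|k|^2.$$
Here $a_0>0$, $\Phi$ is real and continuous, $\Phi(0)=1$, and $0\le\chi_k=o(|k|^2)$. Put
$$B_\kappa=\frac1d\sum_{k\in S_\kappa}|k|^{-4}\,\mathbb E|u_k|^2\asymp U^2\kappa^{-4-2H}.$$

**Corollary 4 (the BHT law).** In the standard model:

1. As $\kappa\to\infty$, uniformly in $1\le U\le\kappa^{h-\varepsilon}$,
$$\mathbb E\|P_\kappa\theta\|^2=(1+o(1))B_\kappa\,\mathbb E\|\nabla\theta\|^2.$$
2. For fixed $U$, $\|P_\kappa\theta\|^2/B_\kappa\to\|\nabla\theta\|^2$ almost surely and in $L^p(\Omega)$ for every $p<\infty$.
3. For fixed $U$, we have $\inf_k\mathbb E\|\Pi_k\nabla\theta\|^2>0$, and as $|k|\to\infty$,
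$$\mathbb E|\theta_k|^2=(1+o(1))\,\frac{\mathbb E\|\Pi_k\nabla\theta\|^2}{d-1}\,|k|^{-4}\,\mathbb E|u_k|^2.$$

For $d=3$ and $H=1/3$, this is the $k^{-17/3}$ law with the constant predicted in [1].

**Corollary 5 (onset).** In the frozen standard model with $H>0$, let
$$\mathcal R(\kappa,U)=\frac{\|P_\kappa\theta\|^2}{B_\kappa\|\nabla\theta\|^2},\qquad \mathcal R_*(\Lambda)=\limsup_{\kappa\to\infty}\mathcal R(\kappa,\Lambda\kappa).$$
Almost surely, $\mathcal R\to1$ as $\kappa/U\to\infty$. In each of the following cases, almost surely $\mathcal R_*(\Lambda)<1$ for all $\Lambda>0$, and $\mathcal R_*(\Lambda)\to0$ as $\Lambda\to\infty$:

* (a) $d=2$, and each $X_k$ is almost surely nonzero, with law invariant under multiplication by unit complex numbers;
* (b) on the event that $v$ has no zeros.

**Optimality.** We always have $\sum_{\kappa=2^n}\kappa^2\|P_\kappa\theta\|^2\le\|\nabla\theta\|^2$. If $H\le-1$, then $\sum_{\kappa=2^n}\kappa^2B_\kappa=\infty$, so no nonconstant $H^1$ function obeys the law.

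The same inequality shows that the law requires $U\lesssim\kappa^{1+H}$. So the exponent $h$ is optimal for $-1<H\le0$. For $H>0$, sharpness is proved in the cases of Corollary 5. I do not claim that Theorem 2 is uniform in $U$.

**The constant.** Let $\theta^0=(-\Delta)^{-1}g$. The energy balance $\mathbb E\|\nabla\theta\|^2=\mathbb E\langle g,\theta\rangle$ gives
$$\mathbb E\|\nabla\theta\|^2=\mathbb E\|\nabla\theta^0\|^2-\mathbb E\|\nabla(\theta-\theta^0)\|^2.$$
The true constant is therefore smaller than the first-iterate constant of [3]. The inequality is strict, because $\theta^0$ decays too fast to obey the law.

## 3. Preliminaries

Constants in $\lesssim$ may depend on the law of $(v,g)$ and on auxiliary parameters such as $p,\delta,\varepsilon,N$. They do not depend on $U$ or on wavenumbers unless we say so. The exponent $\delta>0$ is arbitrarily small. *Dyadic* numbers are $1,2,4,\dots$.

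For a random $Y\ge0$ and a deterministic $B$, write $Y\prec B$ if $\|Y\|_{L^p(\Omega)}\lesssim\kappa^\delta B$ for all $p<\infty$ and $\delta>0$.

**Lemma 6.** Let $S=-S\subset\{0<|k|\le4\kappa\}$. For $k\in S$, let $\xi_k=\overline{\xi_{-k}}$ be a centred random vector determined by the process $X_k$, with $\|\xi_k\|_{L^p}\lesssim s$ for all $p$. Put $Z=\sum_S\xi_ke^{ik\cdot x}$ and $Q=\sum_S\mathbb E\,\xi_k\xi_k^*$.

(a) We have $\|Z\|_\infty\prec s(\#S)^{1/2}$.

(b) Suppose $\lambda\ge1$ and $S\subset\{|k|>\lambda\}$. There is $W\prec s^2(\kappa\lambda)^{d/2}$ such that
$$\Big|\,\|Z\cdot F\|^2-\int F^TQF\,\Big|\le W\|F\|^2$$
simultaneously for all real vector fields $F$ with spectrum in $\{|k|\le\lambda\}$.

*Proof.* For martingale differences and $p\ge2$, the inequalities of Burkholder and Minkowski give
$$\Big\|\sum d_n\Big\|_{L^p}^2\le C_p\sum\|d_n\|_{L^p}^2.\tag{2}$$
This bounds all moments of $Z(x)$, uniformly in $x$. For trigonometric polynomials of degree $O(\kappa)$, Bernstein's inequality gives $\|f\|_\infty\lesssim\kappa^{d/q}\|f\|_{L^q}$. Taking $q$ large proves (a).

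For (b), take $W=\|P_{\le2\lambda}(ZZ^T)-Q\|_\infty$. The matrix inside this norm equals
$$\sum_k(\xi_k\xi_k^*-\mathbb E\,\xi_k\xi_k^*)+\sum_{l\ne\pm k,\ |k+l|\le2\lambda}\xi_k\xi_l^Te^{i(k+l)\cdot x}.$$
Order the pairs $\pm k$, and group each term with the latest pair it involves. This gives $O(\kappa^d)$ martingale differences. By (2) applied to the inner sums, each has $L^p$ norm $\lesssim s^2\lambda^{d/2}$. Now apply (2) and Bernstein's inequality again. ∎

Define the real antisymmetric stream matrix $A$ by $A_k=i(u_kk^T-ku_k^T)/|k|^2$. For smooth $f$ we have $u\cdot\nabla f=\operatorname{div}(A\nabla f)$. By Lemma 6(a), the stationary process
$$M_\delta(t)=1+U^{-1}\sum_{\rho\text{ dyadic}}\rho^{H-\delta}\big(\|P_\rho u\|_\infty+\rho\|P_\rho A\|_\infty\big)$$
has all moments. It does not depend on $U$. For dyadic $\rho$ and $\delta<h$,
$$\|P_{<\rho}u\|_\infty\lesssim UM_\delta\,\rho^{1-h+\delta},\qquad \|P_{\ge\rho}A\|_\infty\lesssim UM_\delta\,\rho^{-1-H+\delta}.\tag{3}$$

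In particular $A$ is bounded in $x$. We define $u\cdot\nabla f=\operatorname{div}(A\nabla f)$ for $f\in H^1$, so that $\langle u\cdot\nabla f,f\rangle=0$ for real $f$. Splitting $u$ at a dyadic number comparable to $\rho$ gives, for all $\rho\ge1$,
$$\|P_{<\rho}(u\cdot\nabla f)\|\lesssim UM_\delta\,\rho^{1-h+\delta}\|\nabla f\|.\tag{4}$$
Fix $\gamma=h/2$ and $M=M_{h/4}$. Summing (4) over shells gives
$$\|u\cdot\nabla f\|_{H^{\gamma-1}}\lesssim UM\|\nabla f\|.\tag{5}$$

For a stationary field $f$, write $[f]_p=(\mathbb E\|f(0)\|^p)^{1/p}$. Put $D_p=[\nabla\theta]_p$.

**Lemma 7.** Almost surely, (1) has a unique mean-zero solution $\theta\in L^\infty(\mathbb R;L^2)\cap L^\infty_{\rm loc}(\mathbb R;H^1)$. It is jointly stationary with $(u,g)$ and satisfies $\|\theta(t)\|\le\|g\|$. For $2\le p<\infty$,
$$U^{-1}\lesssim D_p\lesssim U^{2/\gamma}.\tag{6}$$
Every mean-zero solution in $L^\infty_{\rm loc}([0,\infty);H^1)$ approaches $\theta$ in $L^2$ at rate $e^{-t}$.

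*Proof.* Let $\theta^N$ be the Galerkin solution on the modes $|k|<N$, started from zero at time $-N$. The energy inequality gives $\|\theta^N\|\le\|g\|$.

Fix $t_0\ge1-N$, and let $t_1=t_0-\ell$ with $0<\ell\le1$. For $t_1<t\le t_0$, Duhamel's formula and (5) give
$$\|\nabla\theta^N(t)\|\lesssim(t-t_1)^{-1/2}+U\int_{t_1}^t(t-s)^{\gamma/2-1}M(s)\|\nabla\theta^N(s)\|\,ds.$$
Put $Y=\sup_{t_1<t\le t_0}(t-t_1)^{1/2}\|\nabla\theta^N(t)\|$ and $\bar M=\|M\|_{L^{4/\gamma}(t_0-1,t_0)}$. Hölder's inequality yields
$$Y\le C+CU\bar M\ell^{\gamma/4}Y,\qquad C\ge1.$$
Choosing $\ell=(2CU\bar M)^{-4/\gamma}$ gives $\|\nabla\theta^N(t_0)\|\lesssim(U\bar M)^{2/\gamma}$.

Hence $\partial_t\theta^N$ is bounded in $L^2_{\rm loc}H^{-1}$. A subsequence converges in $C_{\rm loc}(\mathbb R;L^2)$ to a solution with the same bounds. This gives existence and the upper bound in (6).

The difference $w$ of two solutions has $\partial_tw\in L^2_{\rm loc}H^{-1}$, so
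$$\tfrac{d}{dt}\|w\|^2=-2\|\nabla w\|^2\le-2\|w\|^2.$$
This proves attraction and uniqueness. By uniqueness the whole sequence converges and the solution map commutes with time shifts. So $\theta$ is measurable and stationary.

Finally, fix $k$ with $\mathbb E|g_k|>0$. Integrate the $k$th mode of (1) over $[0,1]$ and take the expectation given $g$. The time derivative drops out, and (5) gives $\mathbb E|g_k|\lesssim\mathbb E(UM\|\nabla\theta\|)\lesssim UD_2$. ∎

We record two tools. First, suppose $U\lesssim\kappa$, $Y\prec B$ and $\|f\|\le\|\nabla\theta\|$. Then for $p\geq2$ and every $N$,
$$[Yf]_p\lesssim\kappa^\delta B\big([f]_p+\kappa^{-N}D_p\big).\tag{7}$$
Indeed, the probability of $\{Y>\kappa^\delta B\}$ decays faster than any power of $\kappa$. On that event use Hölder's inequality and $D_{2p}\lesssim U^{1+2/\gamma}D_p$, which follows from (6).

Second, let $\mathcal L=\partial_t-\Delta$ and $\mathcal L^{-1}f(t)=\int_0^\infty e^{s\Delta}f(t-s)\,ds$. If $f$ is stationary with spectrum in $\{|k|\ge\rho\}$, Minkowski's inequality gives
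$$[\mathcal L^{-1}f]_p\le\rho^{-2}[f]_p.\tag{8}$$

## 4. Proof of Theorem 1

Fix $p\ge2$. We prove the estimate in $L^{p/2}(\Omega)$.

**Step 1: the tail.** Put $\tau(\rho)=[\nabla P_{\ge\rho}\theta]_p$. We claim that
$$\tau(\rho)\lesssim U\rho^{-1-H+\delta}D_p\qquad\text{for dyadic $\rho$ with }U\le\rho^{h-\varepsilon/2}.\tag{9}$$

For dyadic $r\ge2$,
$$P_r(u\cdot\nabla\theta)=P_r\big((P_{<r/2}u)\cdot\nabla P_{\ge r/2}\theta\big)+P_r\operatorname{div}\big((P_{\ge r/2}A)\nabla\theta\big).$$
Also $\|P_rg\|\lesssim r^{-H-\sigma}\lesssim Ur^{-H-\sigma}D_p$ by (6). When $U\lesssim r$, we apply (3), (8), and (7) at scale $r$, to get
$$[\nabla P_r\theta]_p\lesssim Ur^{-h+\delta}\tau(r/2)+Ur^{-1-H+\delta}D_p.$$
Summing over dyadic $r\ge\rho$ gives
$$\tau(\rho)\lesssim U\rho^{-h+\delta}\tau(\rho/2)+U\rho^{-1-H+\delta}D_p.$$
For $\delta<\varepsilon/4$, the first coefficient is at most $\rho^{-\varepsilon/4}$. Iterate $n$ times, where $n\varepsilon/4\ge1+H$, and then use $\tau\le D_p$. This proves (9) for $\rho\ge2^n$. For smaller $\rho$ it is trivial.

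**Step 2: the BHT approximation.** Let $\eta=\varepsilon/(4+2H)$, and let $\lambda\in[\kappa^{1-\eta},2\kappa^{1-\eta})$ be dyadic. Then
$$U\le\lambda^{h-\varepsilon/2},\qquad(\kappa/\lambda)^{1+H}\le\kappa^{\varepsilon/2}.$$
The theorem is trivial for bounded $\kappa$, so assume $\lambda\le\kappa/4$. Put
$$a=U\kappa^{-2-H},\qquad Z=\mathcal L^{-1}P_\kappa u,\qquad F=\nabla P_{<\lambda}\theta,\qquad w=P_\kappa\theta+Z\cdot F.$$
By Lemma 6(a), $\|Z\|_\infty\prec a$ and $\|\nabla Z\|_\infty\prec\kappa a$. From (1),
$$\mathcal Lw=P_\kappa g-P_\kappa(u\cdot\nabla P_{\ge\lambda}\theta)+\big\{(P_\kappa u)\cdot F-P_\kappa(u\cdot F)\big\}+Z\cdot\mathcal LF-2\nabla Z:\nabla F.$$
We bound the $[\cdot]_p$ norms of the five terms, using (7) for products. Each bound below is a multiple of $\kappa^{2+\delta}aD_p=U\kappa^{-H+\delta}D_p$.

1. The source contributes the factor $\kappa^{-\sigma}$.

2. By (4) and (9), the second term is $\lesssim U\kappa^{1-h+\delta}\cdot U\lambda^{-1-H}D_p$. It contributes $\kappa^{-\varepsilon}(\kappa/\lambda)^{1+H}\le\kappa^{-\varepsilon/2}$.

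3. Let $E$ be the set of lattice points within distance $\lambda$ of one of the spheres $|k|=\kappa$, $|k|=2\kappa$. Modes of $u$ outside $E$ cancel in the braces, which therefore equal $(P_{S_\kappa\cap E}u)\cdot F-P_\kappa((P_Eu)\cdot F)$. Since $\#E\lesssim\kappa^{d-1}\lambda$, Lemma 6(a) gives the factor $(\lambda/\kappa)^{1/2}$.

4. We have $\mathcal LF=\nabla P_{<\lambda}(g-u\cdot\nabla\theta)$, so $\|\mathcal LF\|\lesssim\lambda+UM_\delta\lambda^{2-h+\delta}\|\nabla\theta\|$. Since $U\le\lambda^h$ and $1\lesssim UD_p\le\lambda D_p$, the fourth term contributes $(\lambda/\kappa)^2$.

5. Since $\|\nabla F\|\le\lambda\|\nabla\theta\|$, the last term contributes $\lambda/\kappa$.

The field $w$ is stationary and has spectrum in $\{|k|\ge\kappa/2\}$. Thus $w=\mathcal L^{-1}\mathcal Lw$, and (8) gives
$$[w]_p\lesssim\kappa^{-c}aD_p,$$
with $c>0$ independent of $p$. Also $[Z\cdot F]_p\lesssim\kappa^\delta aD_p$. After decreasing $c$,
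$$\big\|\,\|P_\kappa\theta\|^2-\|Z\cdot F\|^2\big\|_{L^{p/2}}\lesssim\kappa^{-c}a^2D_p^2.$$

**Step 3: averaging.** Let $Q=\sum_{S_\kappa}Q_k$, so $|Q|\lesssim a^2$. Lemma 6(b) applies with $W\prec a^2(\lambda/\kappa)^{d/2}$. It holds for all $F$ simultaneously, so the dependence of $F$ on $Z$ is harmless. By (7) with $Y=W^{1/2}$,
$$\Big\|\,\|Z\cdot F\|^2-\int F^TQF\,\Big\|_{L^{p/2}}\lesssim\kappa^\delta(\lambda/\kappa)^{d/2}a^2D_p^2.$$
By Parseval's identity and (9), replacing $F$ by $\nabla\theta$ in the integral costs $\lesssim a^2\tau(\lambda)^2\lesssim\lambda^{-\varepsilon+2\delta}a^2D_p^2$. ∎

## 5. Proof of Theorem 2

In this section constants may depend on $U$. Let $\kappa=|k|$ be large, and put
$$\eta=\frac{\gamma}{2(d+2)},\qquad\lambda=\kappa^\eta,\qquad\mu=\lambda^{\gamma/(2d+2)}.$$
Call a random variable *negligible* if its $L^2(\Omega)$ norm is $O(\kappa^{\beta-2-c})$ for some $c>0$.

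**Step 1: a finite expansion.** Summing (4) and (8) over shells gives, for stationary $f$ and $\rho\ge1$,
$$[\nabla\mathcal L^{-1}P_{\ge\rho}(u\cdot\nabla f)]_p\lesssim\rho^{-\gamma}[\nabla f]_{2p}.\tag{10}$$
Define
$$Tf=-\mathcal L^{-1}P_{\ge\mu}(u\cdot\nabla f),\qquad f^1=P_{<\mu}\theta,\qquad f^2=P_{\ge\mu}(-\Delta)^{-1}g.$$
Then $\theta=f^1+f^2+T\theta$, and so
$$\theta_k=\kappa^{-2}g_k+(TP_{<\lambda}\theta)_k+(TP_{\ge\lambda}\theta)_k.\tag{11}$$
The first term is negligible. We next show that the third is too.

With $T_n=TP_{\ge\lambda}T^{n-1}$,
$$TP_{\ge\lambda}\theta=\sum_{n=1}^NT_n(f^1+f^2)+T_{N+1}\theta.$$
By (10) and (6), $[\nabla T_{N+1}\theta]_2\lesssim\mu^{-\gamma(N+1)}$. Fix $N$ so large that this term is negligible. Note also that $T_1f^1=0$.

To estimate $(T_nf)_k$ for $f=f^1,f^2$, restrict $f$ and the output of each $T$ to frequencies below $L$. All sums below are then finite. Our bounds are uniform in $L$, and (10) allows us to let $L\to\infty$.

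Writing out the operators,
$$\kappa\,(T_nf)_k(0)=\int_0^\infty\sum_jK_j(r)\,|j|f_j(-r)\,dr,\tag{12}$$
where
$$K_j(r)=\sum\int_{s_1+\dots+s_n=r}\ \prod_{\ell=1}^n|k_\ell|^2e^{-|k_\ell|^2s_\ell}\,\frac{-i\,k_{\ell-1}\cdot u_{m_\ell}(-s_\ell-\dots-s_n)}{|k_\ell|\,|k_{\ell-1}|}.$$
The sum runs over chains $j=k_0,k_1,\dots,k_n=k$ with $|k_\ell|\ge\mu$ for $\ell\ge1$ and $|k_{n-1}|\ge\lambda$. The increments are $m_\ell=k_\ell-k_{\ell-1}\neq0$. The integral is over $s_\ell\ge0$, with respect to $ds_1\cdots ds_{n-1}$.

**Step 2: the chain estimate.** Put $\epsilon_1=1$ and $\epsilon_n=\lambda^{-\gamma}$ for $n\ge2$. Let $\pi(r)=\min(\kappa^2,r^{-1}e^{-r/(2n)})$. We claim that for deterministic $\zeta_j$,
$$\mathbb E\Big|\sum_jK_j(r)\zeta_j\Big|^2\lesssim\pi(r)^2\epsilon_n^2\sum_j|\zeta_j|^2(1+|k-j|)^{2\beta-2}.\tag{13}$$

*Time integrals.* The integral of $\prod|k_\ell|^2e^{-|k_\ell|^2s_\ell}$ is a convolution of probability densities. It is at most $\kappa^2$, because the last density is. Moreover some $s_\ell$ is at least $r/n$, so it is also at most
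$$\sum_\ell|k_\ell|^2e^{-|k_\ell|^2r/n}\lesssim r^{-1}e^{-r/(2n)}.$$
It is therefore $\lesssim\pi(r)$ for every chain.

*Velocity factors.* Incompressibility gives $k_{\ell-1}\cdot u_{m_\ell}=k_\ell\cdot u_{m_\ell}$. So the $\ell$th fraction has modulus at most $|u_{m_\ell}|/\max(|k_\ell|,|k_{\ell-1}|)$. Its $L^{2n}(\Omega)$ norm is thus $\lesssim w_\ell(m_\ell)$, where
$$w_\ell(m)=\begin{cases}|m|^\beta/\max(|m|,\lambda)&\text{if }n\ge2\text{ and }\ell\in\{n-1,n\},\\ |m|^{\beta-1}&\text{otherwise.}\end{cases}$$
Since $\gamma<1+H$, the sequence $|m|^{\beta-1+\gamma}$ is square summable. Hence all weights have bounded $\ell^2$ norm. The *special* weights, those of the first kind, have $\ell^2$ norm $\lesssim\lambda^{-\gamma}$.

*Expanding the square.* Let $m_{n+1},\dots,m_{2n}$ be the increments of the second chain, which starts at $j'$, and put $w_{n+\ell}=w_\ell$. By independence and centring, the expectation vanishes unless every $m_\ell$ equals $\pm m_{\ell'}$ for some $\ell'\ne\ell$. Write $\sum^*$ for a sum over such tuples.

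Use $2|\zeta_j\zeta_{j'}|\le|\zeta_j|^2+|\zeta_{j'}|^2$ and the symmetry between the two chains. Then (13) follows from
$$\sum\nolimits^*_{\,m_1+\dots+m_n=z}\ \prod_{\ell=1}^{2n}w_\ell(m_\ell)\lesssim\epsilon_n^2(1+|z|)^{2\beta-2}\qquad(z\in\mathbb Z^d).\tag{14}$$

To prove (14), fix a partition of $\{1,\dots,2n\}$ into blocks of size at least two, and fix signs, so that $m_\ell=\pm m_B$ for $\ell$ in the block $B$. There are finitely many such choices. By Hölder's inequality, each block satisfies
$$\sum_m\prod_{\ell\in B}w_\ell(m)\le\prod_{\ell\in B}\|w_\ell\|_{\ell^2}.$$
This proves (14) for $z=0$.

For $z\ne0$, the constraint reads $\sum_Bc_Bm_B=z$, with integers $c_B$ satisfying $\sum|c_B|\le n$. So some block has $c_B\ne0$ and $|m_B|\ge|z|/n$. Fix which block this is. Its variable is determined by the other variables, so it is not summed.

Bound two weights of this block by $(|z|/n)^{\beta-1}$ each, and its remaining weights by their $\ell^2$ norms. Sum freely over the other blocks. If $n\ge2$ there are four special weights, and at least two of them have been bounded by their $\ell^2$ norms. This proves (14), and hence (13).

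**Step 3: applying the estimate.** We have $\int_0^\infty\pi(r)\,dr\lesssim\log\kappa$.

The field $f^1$ depends on $u$, but it obeys the deterministic bound $|f^1_j(t)|\le C$. Apply Minkowski's inequality in (12), and use (13) for each $j$ separately. For $n\ge2$,
$$\|(T_nf^1)_k\|_{L^2(\Omega)}\lesssim\mu^{d+1}\lambda^{-\gamma}\kappa^{\beta-2}\log\kappa=\lambda^{-\gamma/2}\kappa^{\beta-2}\log\kappa.$$

For $f^2$, condition on $g$ and take $\zeta_j=|j|f^2_j$, so that $|\zeta_j|\lesssim\mu^{-\sigma}|j|^{\beta-1}$. Since $2\beta-2<-d$,
$$\sum_{j\ne0}|j|^{2\beta-2}(1+|k-j|)^{2\beta-2}\lesssim\kappa^{2\beta-2}.$$
Hence $\|(T_nf^2)_k\|_{L^2(\Omega)}\lesssim\mu^{-\sigma}\kappa^{\beta-2}\log\kappa$. The third term of (11) is therefore negligible.

**Step 4: the main term.** At time zero the second term of (11) is
$$-i\sum_{|j|<\lambda}\int_0^\infty e^{-\kappa^2s}\,j\cdot u_{k-j}(-s)\,\theta_j(-s)\,ds.$$
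Choose a dyadic $\rho\in(\kappa/4,\kappa/2]$, and let $\tilde\theta$ be the stationary solution for the velocity $P_{<\rho}u$. The energy inequality for the difference gives
$$\|\theta(0)-\tilde\theta(0)\|^2\le\int_0^\infty e^{-s}\|P_{\ge\rho}A(-s)\|_\infty^2\|\nabla\theta(-s)\|^2\,ds.$$
So $[\theta-\tilde\theta]_4\lesssim\kappa^{-\gamma}$ by (3) and (6). Equation (1) also gives $\|\theta_j(-s)-\theta_j(0)\|_{L^4}\lesssim|j|s$.

Make three replacements in turn: $\theta_j(-s)$ by $\theta_j(0)$, then $\kappa^2$ by $|k-j|^2$, then $\theta_j(0)$ by $\tilde\theta_j(0)$. The total error in $L^2(\Omega)$ is
$$\lesssim\lambda^{d+2}\big(\kappa^{\beta-4}+\kappa^{\beta-3}+\kappa^{\beta-2-\gamma}\big).$$
This is negligible, since $\lambda^{d+2}=\kappa^{\gamma/2}$. Thus
$$\theta_k=-i\sum_{|j|<\lambda}(j\cdot Z_{k-j})\,\tilde\theta_j+\text{a negligible term}.$$

The vectors $k-j$ have length at least $\rho$ and belong to distinct pairs $\pm m$. So the centred variables $Z_{k-j}$ are independent of one another and of $\tilde\theta$. The second moment of the sum is therefore
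$$\sum_{|j|<\lambda}(j^TQ_{k-j}j)\,\mathbb E|\tilde\theta_j|^2=\sum_{|j|<\lambda}(j^TQ_{k-j}j)\,\mathbb E|\theta_j|^2+O(\kappa^{2\beta-4-\gamma/2}).$$
This is $O(\kappa^{2\beta-4})$ because $D_2<\infty$. The Cauchy–Schwarz inequality handles the cross term with the negligible part. ∎

## 6. Proof of Theorem 3

By uniqueness, $\theta$ does not depend on time. We argue pathwise. Constants may depend on the realization and on $\Lambda$, but not on $\kappa$ or on $U\in[1,\Lambda\kappa]$.

Fix $0<\alpha<\min(H,1)$. Let $\eta=\alpha/(8+4H)$, and let $\lambda\in[\kappa^{1-\eta},2\kappa^{1-\eta})$ be dyadic. Put
$$a=U\kappa^{-2-H},\qquad D=\|\nabla\theta\|,\qquad F=\nabla P_{<\lambda}\theta,\qquad\tau(\rho)=\|\nabla P_{\ge\rho}\theta\|.$$
Since $\|g\|_{H^{-1}}\le(1+\|A\|_\infty)D$, we have $1\lesssim UD$. Finiteness of the $M_\delta$ and Bernstein's inequality give, for dyadic $\rho$,
$$\|u\|_{C^\alpha}+\|P_{<\rho}u\|_{C^\alpha}\lesssim U,\qquad\|P_{\ge\rho}u\|_\infty\lesssim U\rho^{-H+\delta}.$$

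Let $\varphi_\rho$ denote the Fourier multiplier $\varphi(k/\rho)$. For $\varphi\in C_c^\infty(\mathbb R^d)$, the commutator with multiplication by $w$ is
$$[\varphi_\rho,w]f(x)=\int_{\mathbb R^d}\rho^d\check\varphi(\rho y)\,\big(w(x-y)-w(x)\big)f(x-y)\,dy.$$
Hence
$$\|[\varphi_\rho,w]f\|\lesssim\min\big(\rho^{-\alpha}\|w\|_{C^\alpha}\|f\|,\ \rho^{-1}\|\nabla w\|\,\|f\|_\infty\big).\tag{15}$$

**Step 1: the tail.** Let $\psi$ be smooth, real and even, equal to $0$ on $\{|\xi|\le1/2\}$ and to $1$ on $\{|\xi|\ge1\}$. For dyadic $\rho\ge4$, put $w=P_{<\rho/4}u$. Then
$$(-\Delta+w\cdot\nabla)\psi_\rho\theta=\psi_\rho g-[\psi_\rho,w]\cdot\nabla P_{\ge\rho/4}\theta-\psi_\rho((u-w)\cdot\nabla\theta),$$
because the commutator annihilates frequencies below $\rho/4$. Test with $\psi_\rho\theta$, and apply (15) to $1-\psi$. The transport term on the left drops out, leaving
$$\tau(\rho)\lesssim U\rho^{-1-\alpha}\tau(\rho/4)+U\rho^{-1-H+\delta}D.$$
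For $\rho\gtrsim\lambda$ we have $U\rho^{-1-\alpha}\lesssim\kappa^{-\alpha/2}$. Finitely many iterations give
$$\tau(\rho)\lesssim U\rho^{-1-H+\delta}D\qquad(\lambda\le\rho\le\kappa,\ \rho\text{ dyadic}).\tag{16}$$
Since $\eta(1+H)\le\alpha/4$, this implies $\tau(\lambda)=o(D)$.

**Step 2: the equation on a shell.** Let $\varphi\in C_c^\infty(\{1/2<|\xi|<4\})$ be even, with $0\le\varphi\le1$. Put $\Theta=\varphi_\kappa\theta$. By (16), $\|\Theta\|\lesssim\kappa^\delta aD$.

Let $\tilde u=P_{\ge\rho}u$, with $\rho\in(\kappa/8,\kappa/4]$ dyadic. For large $\kappa$,
$$(-\Delta+u\cdot\nabla)\Theta+(\varphi_\kappa u)\cdot F=\varphi_\kappa g-[\varphi_\kappa,u]\cdot\nabla P_{\ge\lambda}\theta-[\varphi_\kappa,F]\cdot\tilde u.$$
By (15) and (16), the norm of the right side is
$$\lesssim\kappa^{2+\delta}aD\big(\kappa^{-\sigma}+\kappa^{-\alpha}(\kappa/\lambda)^{1+H}+\lambda/\kappa\big)=o(\kappa^2aD).\tag{17}$$

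**Step 3: constant drifts.** For $b\in\mathbb R^d$, define
$$Z^b=\sum_k\frac{\varphi(k/\kappa)\,u_ke^{ik\cdot x}}{|k|^2+i\kappa b\cdot k},\qquad Q^b=\sum_k\frac{\varphi(k/\kappa)^2R_k}{|k|^4+\kappa^2(b\cdot k)^2}.$$
Then $(-\Delta+\kappa b\cdot\nabla)Z^b=\varphi_\kappa u$. Also $|Q^b|\le Ca^2$ and $|Q^b-Q^{b'}|\le Ca^2|b-b'|$, with $C$ deterministic.

The field $Z^b/U$ does not depend on $U$. By Lemma 6 and the Borel–Cantelli lemma, almost surely, for every $b\in\mathbb Q^d$,
$$\|Z^b\|_\infty+\kappa^{-1}\|\nabla Z^b\|_\infty\lesssim\kappa^\delta a,\qquad\|Z^b\cdot G\|^2=\int G^TQ^bG+o(a^2)\|G\|^2.\tag{18}$$
The second estimate is uniform over real $G$ with spectrum in $\{|k|\le2\lambda\}$. We will use only countably many $\varphi$, so one null set suffices.

**Step 4: freezing the drift.** Fix a small $\varepsilon>0$. Choose finitely many smooth real functions $\omega_n$ with $\sum\omega_n^2=1$, such that $\Lambda v$ oscillates by at most $\varepsilon$ on each support. For each $(\kappa,U)$, choose vectors $b_n$ from a fixed finite subset of $\mathbb Q^d$ so that
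$$|u/\kappa-b_n|\le2\varepsilon\quad\text{on }\operatorname{supp}\omega_n.$$
Put
$$G_n=P_{\le2\lambda}(\omega_nF),\qquad r_n=\omega_n\Theta+Z^{b_n}\cdot G_n.$$
Since $\omega_n$ is smooth, $\|G_n-\omega_nF\|\lesssim\kappa^{-N}D$ for every $N$, and $\|P_{<\kappa/4}r_n\|=o(aD)$.

Apply $-\Delta+\kappa b_n\cdot\nabla$ to $r_n$. The terms in which a derivative falls on $\omega_n$ or $G_n$ have norm $\lesssim\kappa^{1+\delta}\lambda aD$. So (17) gives, in $L^2$,
$$(-\Delta+\kappa b_n\cdot\nabla)r_n=\omega_n(\kappa b_n-u)\cdot\nabla\Theta+o(\kappa^2aD).$$
On $\{|k|\ge\kappa/4\}$ the symbol of this operator has modulus at least $\kappa^2/16$. Hence $\|r_n\|\le32\varepsilon\kappa^{-1}\|\omega_n\nabla\Theta\|+o(aD)$.

Let $J=\sum_n\|Z^{b_n}\cdot G_n\|^2$. Since $\sum\omega_n^2=1$ and $\|\nabla\Theta\|\le4\kappa\|\Theta\|$,
$$\big|\,\|\Theta\|-J^{1/2}\big|\le\Big(\sum_n\|r_n\|^2\Big)^{1/2}\le128\varepsilon\|\Theta\|+o(aD).$$
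By (18), the Lipschitz bound on $Q^b$, and $\tau(\lambda)=o(D)$,
$$J=\int\nabla\theta^TQ^{u(x)/\kappa}\nabla\theta\,dx+(O(\varepsilon)+o(1))a^2D^2.$$
The constant in $O(\varepsilon)$ does not depend on the partition. Let $\kappa\to\infty$ and then $\varepsilon\to0$, to obtain
$$\|\varphi_\kappa\theta\|^2=\int\nabla\theta^TQ^{u(x)/\kappa}\nabla\theta\,dx+o(a^2D^2).$$

Finally, for each large integer $m$, choose $\varphi^-\le\mathbf 1_{\{1\le|\xi|<2\}}\le\varphi^+$ that differ only within distance $1/m$ of the two boundary spheres. Then $\|\varphi^-_\kappa\theta\|\le\|P_\kappa\theta\|\le\|\varphi^+_\kappa\theta\|$. The corresponding matrices $Q^b$ differ by $O((m^{-1}+\kappa^{-1})a^2)$, uniformly in $b$. Letting $m\to\infty$ proves the theorem. ∎

## 7. Proofs of the corollaries

**Corollary 4.** In the standard model, direct integration gives
$$Q_k=q_k\,\frac{|k|^{-4}\,\mathbb E|u_k|^2}{d-1}\,\Pi_k,\qquad q_k=\int_0^\infty e^{-s}\Phi(s\chi_k/|k|^2)\,ds\longrightarrow1.$$
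By the symmetries of the lattice, the average of $\Pi_k$ over each lattice sphere is $(1-1/d)I$. So $\sum_{S_\kappa}Q_k=B_\kappa(I+o(1))$, uniformly in $U$.

Part 1 is now Theorem 1 with $p=1$. Part 2 follows from Theorem 1 with large $p$ and the Borel–Cantelli lemma, because $c$ does not depend on $p$.

For part 3, let $\Gamma=\sum_jjj^T\,\mathbb E|\theta_j|^2$, so that $\operatorname{tr}(\Pi_k\Gamma)=\mathbb E\|\Pi_k\nabla\theta\|^2$. Theorem 2 gives
$$\mathbb E|\theta_k|^2=\frac{|k|^{-4}\,\mathbb E|u_k|^2}{d-1}\big(\operatorname{tr}(\Pi_k\Gamma)+o(1)\big).\tag{19}$$
It remains to show that $\Gamma$ is positive definite.

Suppose $\Gamma e=0$ for a unit vector $e$. Then $\mathbb E|\theta_k|^2=0$ whenever $k\cdot e\ne0$. Applying (19) along the multiples of such a $k$ gives $\operatorname{tr}(\Pi_k\Gamma)=0$. Letting $k/|k|\to e$ gives $\operatorname{tr}\Gamma=0$, which contradicts (6). ∎

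**Corollary 5.** By Theorem 3 and convergence of Riemann sums, for bounded $U/\kappa$,
$$\mathcal R(\kappa,U)=\frac{1}{\|\nabla\theta\|^2}\int\nabla\theta^T\mathcal N(Uv(x)/\kappa)\,\nabla\theta\,dx+o(1).$$
Here
$$\mathcal N(b)=c_0\int_{1\le|\xi|\le2}\frac{|\xi|^{2\beta}\,\Pi_\xi}{|\xi|^4+(b\cdot\xi)^2}\,d\xi,$$
with $c_0$ determined by $\mathcal N(0)=I$. The matrix $\mathcal N(b)$ is continuous in $b$. Its operator norm is less than $1$ for $b\ne0$, and tends to $0$ as $|b|\to\infty$. Since $v$ is continuous, the first assertion and case (b) follow.

For case (a) we use a resolvent representation familiar from the theory of effective diffusivity [13]. The operator $\mathcal K=(-\Delta)^{-1}v\cdot\nabla$ is bounded and skew-adjoint on mean-zero $H^1$, with inner product $\langle\nabla\cdot,\nabla\cdot\rangle$. We have $\theta=(I+U\mathcal K)^{-1}\theta^0$. By the spectral theorem, as $U\to\infty$, $\theta$ converges in $H^1$ to the orthogonal projection $\theta^\infty$ of $\theta^0$ onto $\ker\mathcal K$.

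The stream function $\Psi$ of $v$ lies in $\ker\mathcal K$, and $\langle\nabla\theta^0,\nabla\Psi\rangle=\langle g,\Psi\rangle$. Given $g$, this variable has an independent summand with atomless law, so it is almost surely nonzero. Hence $\theta^\infty\ne0$.

For the same reason, $\mathbb P(v(x)=0)=0$ for each $x$. By Fubini's theorem, almost surely $v\ne0$ almost everywhere. Therefore
$$\mathcal R_*(\Lambda)\le\frac{1}{\|\nabla\theta^\infty\|^2}\int\|\mathcal N(\Lambda v(x))\|_{\rm op}\,|\nabla\theta^\infty|^2\,dx<1.$$
By dominated convergence, the integral tends to $0$ as $\Lambda\to\infty$. ∎
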